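\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{theo}[prop]{Theorem}
\newtheorem{lemm}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[prop]{Definition}
\newtheorem{rema}[prop]{Remark}

\def\bP{\mathbb P}
\def\bF{\mathbb F}
\def\cO{\mathcal O}
\def\cF{\mathcal F}
\def\cG{\mathcal G}
\def\cT{\mathcal T}
\def\Hom{\mathrm{Hom}}
\def\Aut{\mathrm{Aut}}

\title[The lower bound in the Manin--Peyre Conjecture]{Failure of the lower bound in the Manin--Peyre Conjecture over function fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Over every field $\bF_q(t)$ we exhibit smooth rational Fano varieties which have fewer rational points than the Manin--Peyre Conjecture requires in $v$-adic open sets of nearly full measure. No choice of exceptional set can correct this. We also exhibit Fano varieties on which the predicted asymptotic formula holds outside an explicit set, but Peyre's freeness condition discards a positive proportion of the main term.
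\end{abstract}

\maketitle

\section{Introduction}

The conjecture of Manin and Peyre (\cite{FMT89}, \cite{Pey95}) gives an asymptotic formula for the number of rational points of bounded anticanonical height on a Fano variety over a global field, and asserts that these points equidistribute. It has been known since \cite{BT96} that a Zariski dense set of points may have to be discarded first. There are several proposals for what to discard: a thin set (\cite{Pey03}, \cite{LST22}), the points which are not sufficiently free (\cite{Pey17}), or the points whose multiheight is close to the boundary of the relevant cone (\cite{Pey21}).

All of these proposals assume that the formula can only fail through a surplus of points. We consider two forms of this assumption.
\begin{enumerate}
\item Does every $v$-adic compact open set contain at least the predicted number of rational points?
\item Are there always at least the predicted number of free points?
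\end{enumerate}
The first question does not mention an exceptional set, and every version of the conjecture with equidistribution requires a positive answer. For the second, \cite{Saw20} showed that freeness can discard too little. On the other hand \cite{Pey17} and \cite{BS23} give cases in which the non-free points are negligible, and \cite{LRT23} shows that over complex function fields the non-free families come from accumulating maps. We know of no earlier example in which freeness discards too much.

We show that both questions have a negative answer over $K=\bF_q(t)$. Let $p$ be the characteristic of $K$.

\begin{defi}
Let $r>1$ be a power of $p$ and let $n\geq r$. We define
\[
X_{n,r}=\{x_0y_0^r+\dots+x_ny_n^r=0\}\subset \bP^n\times\bP^n .
\]
We let $U\subset X_{n,r}(K)$ be the set of points for which $x_0,\dots,x_n$ span $K$ as a vector space over the subfield $K^r$ of $r$th powers.
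\end{defi}

These are smooth rational Fano varieties, so they satisfy weak approximation. They are homogeneous spaces with non-reduced stabilizers (\cite{HL93}), and $X_{2,2}$ is one of the wild conic bundles of \cite{MS03}. For flag varieties with reduced stabilizers the conjecture over function fields is a theorem (\cite{Pey12}).

For a set $S$ of rational points, let $N(S,h)$ count the points of $S$ of anticanonical height at most $q^h$. Let $M(h)$ be the main term predicted by Manin and Peyre, and let $\mu_v$ be the Tamagawa probability measure at a place $v$. Both are recalled in Section \ref{sect:prediction}.

\begin{theo}\label{theo:lower}
Let $X=X_{r,r}$. For every place $v$ of $K$ and every $\theta<1$ there is a compact open set $\Omega\subset X(K_v)$ with $\mu_v(\Omega)>\theta$ such that
\[
\limsup_{h\to\infty}\frac{N(X(K)\cap \Omega,h)}{M(h)}\leq \frac1{r+1}.
\]
In particular, there is no subset $Z\subset X(K)$ whose complement satisfies the Manin--Peyre formula with equidistribution.
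\end{theo}

Let $\epsilon$ be any positive function with $\epsilon(h)\to0$. Let $N^\epsilon(h)$ count the points of height at most $q^h$ whose freeness is at least $\epsilon(h)$.

\begin{theo}\label{theo:count}
Let $X=X_{n,r}$. As $h\to\infty$ we have
\[
N^\epsilon(h)\sim\frac{n+1-r}{n+1}\,M(h),\qquad
N(U,h)\sim\begin{cases} M(h)&\text{if } n>r,\\[2pt] \dfrac{1}{r+1}\,M(h)&\text{if } n=r.\end{cases}
\]
\end{theo}

Thus for $n>r$ Peyre's constant is correct for $U$, but the free points account for only a fraction of it. Over each fixed $K$ this fraction can be arbitrarily small.

Inseparability is known to produce a surplus of curves (\cite{BLRT23}). Here it also has the opposite effect. The tangent bundle of $X_{n,r}$ splits, and one summand has negative degree on an open cone of nef curve classes. This cone contains no free points. When $n=r$ it contains no points of $U$ either, whereas for $n>r$ it contains the expected number of them. Since the mechanism is the Frobenius map, the results say nothing about number fields.

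\section{Preliminaries}

Closed points of $\bP^1_{\bF_q}$ are denoted by $v$, and have residue field $\bF_v$ of order $q_v$. We write
\[
\mathsf Z(T)=\frac1{(1-T)(1-qT)},\qquad \zeta(j)=\mathsf Z(q^{-j}),\qquad a_+=\max(a,0).
\]
Implied constants may depend on $q$ and $n$. The symbol $\eta(A)$ denotes a quantity depending only on $q,n,r,A$ which tends to $0$ as $A\to\infty$; it may change from line to line.

\subsection{The predicted number of points}\label{sect:prediction}

Let $X$ be a smooth rational Fano variety over $\bF_q$ whose geometric Picard group has rank $\rho$ and trivial Galois action. A $K$-point of $X$ is a morphism $f:\bP^1\to X$. Its anticanonical height is $q^{h(f)}$, where $h(f)=\deg f^*T_X$. The Tamagawa number is
\[
\tau=\frac{q^{\dim X}}{(1-q^{-1})^{\rho}}\prod_v(1-q_v^{-1})^\rho\,\frac{|X(\bF_v)|}{q_v^{\dim X}},
\]
and the predicted main term is
\[
M(h)=\tau\sum_{-K_X\cdot\alpha\leq h}q^{-K_X\cdot\alpha}.
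\]
Here $\alpha$ runs over the elements of $\Hom(\mathrm{Pic}(X),\mathbb Z)$ which are non-negative on effective divisors. This is the counting form of the prediction for the height zeta function in \cite{Pey12} and \cite{Bou11}.

Let $\mathfrak o_v\subset K_v$ be the valuation ring and $\mathfrak m_v$ its maximal ideal. The measure $\mu_v$ is the limit of the uniform probability measures on the sets $X(\mathfrak o_v/\mathfrak m_v^k)$. The Manin--Peyre formula with equidistribution for $X(K)\setminus Z$ includes the assertion that
\begin{equation}\label{eq:MP}
N\big((X(K)\setminus Z)\cap \Omega,h\big)\sim\mu_v(\Omega)M(h)
\end{equation}
for every place $v$ and every non-empty compact open $\Omega\subset X(K_v)$.

\begin{defi}[{\cite{Pey17}, \cite{BS23}}]
Suppose that $f$ is non-constant and $f^*T_X\cong\bigoplus\cO(a_i)$. The freeness of $f$ is
\[
\ell(f)=\frac{\dim X\cdot(\min_i a_i)_+}{h(f)}.
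\]
Constant maps have freeness $0$.
\end{defi}

Peyre's freeness formula is the assertion that $N^\epsilon(h)\sim M(h)$ when $\epsilon$ tends to $0$ slowly.

\subsection{Vector bundles on the line}

The \emph{spread} of $\bigoplus\cO(a_i)$ is $\max a_i-\min a_i$. The \emph{colength} of a subsheaf of full rank is the difference of the two degrees.

We use two classical formulas. If $E$ has rank $k$, then counting sublattices at each place by Hermite normal form gives (see \cite{Sol77})
\begin{equation}\label{eq:hey}
\sum_{\cG\subset E,\ \mathrm{rk}\,\cG=k}T^{\mathrm{colength}(\cG)}=\prod_{i=0}^{k-1}\mathsf Z(q^iT).
\end{equation}
The mass formula (\cite{HN75}, \cite{DR75}) says that, as $E$ runs over the isomorphism classes of bundles on $\bP^1$ of rank $k\geq1$ and fixed degree,
\begin{equation}\label{eq:mass}
\sum_E\frac1{|\Aut(E)|}=\frac{q^{1-k^2}}{q-1}\prod_{j=2}^k\zeta(j).
\end{equation}

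\begin{lemm}\label{lemm:sections}
Let $E=\bigoplus_{i=1}^k\cO(a_i)$ with $k\geq2$ and all $a_i\geq1$. Then $E$ has exactly $q^{\chi(E)}/\zeta(k)$ nowhere vanishing sections.
\end{lemm}

\begin{proof}
Apply M\"obius inversion to the divisor of zeros of a non-zero section. Since $\mathsf Z(T)^{-1}=1-(q+1)T+qT^2$ and $H^1(E(-2))=0$, the number in question is
\[
(q^{\chi}-1)-(q+1)(q^{\chi-k}-1)+q(q^{\chi-2k}-1)=q^\chi(1-q^{-k})(1-q^{1-k}),
\]
where $\chi=\chi(E)$.
\end{proof}

A point $y\in\bP^n(K)$ of degree $d$ is a subbundle $\cO(-d)\subset\cO^{n+1}$. Its quotient has the form
\[
V_y\cong\bigoplus_{i=1}^n\cO(d_i),\qquad 0\leq d_1\leq\dots\leq d_n,\qquad \sum d_i=d .
\]
We call $(d_1,\dots,d_n)$ the \emph{type} of $y$.

\begin{lemm}\label{lemm:types}
Let $V=\bigoplus\cO(d_i)$ be as above and let $\nu(V)$ be the number of $y$ with $V_y\cong V$.
\begin{enumerate}
\item We have $\nu(V)\ll q^{(n+1)d-\sum_{i<j}(d_j-d_i)}$.
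\item As $d_1\to\infty$, uniformly in the other $d_i$,
\[
\nu(V)\sim\frac{q^{(n+1)(d+n)}}{|\Aut(V)|}\prod_{j=2}^{n+1}\zeta(j)^{-1}.
\]
\end{enumerate}
\end{lemm}

\begin{proof}
The number of surjections $\cO^{n+1}\to V$ is $\nu(V)|\Aut(V)|$, and the number of all homomorphisms is $q^{(n+1)(d+n)}$. The semisimple quotient of $\mathrm{End}(V)$ is a product of matrix algebras of total size $n$, so
\[
|\Aut(V)|\gg|\mathrm{End}(V)|\geq q^{\sum_{i<j}(d_j-d_i)}.
\]
This proves (1).

For (2), fix $A$. When $d_1$ is large, the fibers of a random homomorphism at the places of degree at most $A$ are independent and uniformly distributed. The probability that they are all surjective is
\[
\prod_{\deg v\leq A}\ \prod_{j=2}^{n+1}(1-q_v^{-j}).
\]
If such a homomorphism is not surjective, its image $\cG$ has rank $n$ and colength $b>A$. As $\cG$ is globally generated, $|\Hom(\cO^{n+1},\cG)|=q^{(n+1)(d+n-b)}$. The proportion of these homomorphisms is therefore bounded by a tail of the series \eqref{eq:hey} with $k=n$ and $T=q^{-n-1}$. That series converges, so we conclude by letting $A\to\infty$.
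\end{proof}

\section{The varieties $X_{n,r}$}

From now on $X=X_{n,r}$ and $m=n+1-r\geq1$. The projection $(x,y)\mapsto y$ is a Zariski locally trivial $\bP^{n-1}$-bundle. Thus $X$ is smooth and rational of dimension $2n-1$, and $\cO(1,0),\cO(0,1)$ form a basis of its Picard group. These two classes are effective and not big, so they generate the effective cone. By adjunction $-K_X=\cO(n,m)$, which is ample.

We say that a point $(x,y)\in X(K)$ has \emph{class} $(e,d)$ if $x$ has degree $e$ and $y$ has degree $d$. Since $|X(\bF_v)|=|\bP^n(\bF_v)|\,|\bP^{n-1}(\bF_v)|$, we obtain
\begin{equation}\label{eq:tau}
\tau=\frac{q^{2n+1}}{(q-1)^2\zeta(n)\zeta(n+1)},\qquad
M(h)=\tau\sum_{\substack{e,d\geq0\\ ne+md\leq h}}q^{ne+md}.
\end{equation}

\subsection{Rational points and Frobenius}

Let $F$ be the absolute $r$-power Frobenius of $\bP^1$ and set
\[
\cF_e=F_*\cO(e)\cong\bigoplus_{j=0}^{r-1}\cO\big(\lfloor (e-j)/r\rfloor\big).
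\]
This bundle has rank $r$, degree $e+1-r$, and spread at most $1$. We call a subsheaf $\cG\subset\cF_e$ \emph{primitive} if the adjoint map $F^*\cG\to\cO(e)$ is surjective.

A vector $x\in H^0(\cO(e))^{n+1}$ defines a homomorphism
\[
\cO^{n+1}\to\cF_e,\qquad (u_i)\mapsto\sum x_iu_i^r.
\]
The equation of $X$ says that this homomorphism factors through $V_y$. Hence the points of class $(e,d)$ above $y$ are the nowhere vanishing elements of
\begin{equation}\label{eq:adjunction}
H^0\big(F^*V_y^\vee\otimes\cO(e)\big)=\bigoplus_{i=1}^nH^0\big(\cO(e-rd_i)\big)=\Hom(V_y,\cF_e),
\end{equation}
taken up to the free action of $\bF_q^\times$. An element is nowhere vanishing exactly when its image in $\cF_e$ is primitive. The point lies in $U$ exactly when this image has rank $r$.

\begin{lemm}\label{lemm:primitive}
The number $c_b$ of primitive subsheaves of $\cF_e$ of rank $r$ and colength $b$ does not depend on $e$. If $n>r$, then
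\[
\sum_{b\geq0}c_bq^{-nb}=\prod_{j=n-r+1}^{n-1}\zeta(j).
\]
\end{lemm}

\begin{proof}
Every subsheaf of rank $r$ is a primitive subsheaf of $F_*(\cO(e)(-D))$ for a unique effective divisor $D$, and the latter sheaf has colength $\deg D$ in $\cF_e$. By \eqref{eq:hey} and induction on $b$, the number $c_b$ is independent of $e$ and
\[
\mathsf Z(T)\sum_b c_bT^b=\prod_{i=0}^{r-1}\mathsf Z(q^iT).
\]
Now put $T=q^{-n}$. The series converges there because $n-r+1\geq2$.
\end{proof}

\begin{lemm}\label{lemm:null}
For each place $v$, the set $X(K)\setminus U$ is contained in a closed subset $D_v\subset X(K_v)$ with $\mu_v(D_v)=0$.
\end{lemm}

\begin{proof}
The elements $1,t,\dots,t^{r-1}$ form a basis both of $K$ and of $K_v$ over their subfields of $r$th powers. Thus each $x_i\in K_v$ is uniquely of the form $\sum_jt^ju_{ij}^r$, and $x\mapsto(u_{ij})$ is an isomorphism of topological groups onto a space of matrices over $K_v$. Let $D_v$ be the locus where this matrix has rank less than $r$. The condition says that the $x_i$ fail to span $K_v$ over its subfield of $r$th powers, so it is invariant under scaling $x$. The set $D_v$ is closed and contains $X(K)\setminus U$.

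Fix $y\in\bP^n(K_v)$. The vectors $x$ with $\sum x_iy_i^r=0$ correspond to the matrices with $\sum_i u_{ij}y_i=0$ for all $j$. These form a space of $n\times r$ matrices, in which the locus of rank less than $r$ has Haar measure zero since $n\geq r$. By uniqueness of Haar measure, $D_v$ meets each fiber of the projective bundle $X\to\bP^n$ in a null set. We conclude by Fubini's theorem.
\end{proof}

\subsection{The tangent bundle}

\begin{lemm}\label{lemm:free}
Let $f=(x,y)$ have class $(e,d)$, let $y$ have type $(d_1,\dots,d_n)$, and write $f^*T_X\cong\bigoplus\cO(a_i)$.
\begin{enumerate}
\item We have $\min a_i\geq\min(d,\,e-rd_n)$.
\item If $\ell(f)>0$, then $rd_n\leq e$. In particular $rd\leq ne$.
\end{enumerate}
\end{lemm}

\begin{proof}
The derivatives of the equation of $X$ with respect to the $y_i$ vanish. Hence $T_X=\cT\oplus\mathrm{pr}_2^*T_{\bP^n}$, where $\cT$ is the relative tangent bundle of $\mathrm{pr}_2$. The Euler sequences give
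\[
y^*T_{\bP^n}=V_y(d),\qquad
f^*\cT=\mathrm{coker}\Big(\cO\xrightarrow{\ x\ }\bigoplus_i\cO(e-rd_i)\Big).
\]
This proves (1). If $rd_n>e$, then the last component of $x$ vanishes, so the negative line bundle $\cO(e-rd_n)$ is a quotient of $f^*T_X$. This proves (2).
\end{proof}

\section{Counting points}

We first count the points of a single class $(e,d)$, treating the two sides of the line $rd=ne$ separately.

\subsection{A uniform bound}

Given $e$, we call a type \emph{admissible} if $rd_r\leq e$. A point $(x,y)$ is admissible if the type of $y$ is. Every point of $U$ is admissible, since by \eqref{eq:adjunction} a homomorphism $V_y\to\cF_e$ vanishes on each summand with $rd_i>e$. Every point of positive freeness is admissible by Lemma \ref{lemm:free}.

We define the \emph{defect} of an admissible type, or of a point of that type, by
\[
\delta=\sum_{i<j}(d_j-d_i)-\sum_j(rd_j-e)_+ .
\]
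Put $s=d_1+\dots+d_r$, so that $s\leq e$. Grouping the terms with $i\leq r<j$ gives
\begin{equation}\label{eq:defect}
\delta=\sum_{i<j\leq r}(d_j-d_i)+\sum_{r<i<j}(d_j-d_i)+\sum_{j>r}\min(rd_j-s,\ e-s).
\end{equation}
All of the terms in \eqref{eq:defect} are non-negative.

\begin{lemm}\label{lemm:defect}
Fix a class $(e,d)$ and an integer $A\geq0$.
\begin{enumerate}
\item An admissible type with $\delta\leq A$ satisfies one of the following:
\begin{itemize}
\item[(I)] $d_n-d_1\leq A$;
\item[(II)] $n>r$, and each of $e-s$, $d_r-d_1$, $d_n-d_{r+1}$ is at most $A$.
\end{itemize}
\item There are $O(q^{ne+md})$ admissible points of class $(e,d)$. At most $\eta(A)q^{ne+md}$ of them have $\delta>A$.
\end{enumerate}
\end{lemm}

\begin{proof}
(1) If $n=r$, then \eqref{eq:defect} gives (I). If $n>r$, the term $j=n$ of the last sum shows that $rd_n-s\leq A$ or $e-s\leq A$. The first inequality implies (I). The second, together with the other two sums, implies (II).

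(2) By \eqref{eq:adjunction}, the number of points above a given $y$ is
\[
\ll q^{\sum(e-rd_i)_+}=q^{ne-rd+\sum(rd_i-e)_+}.
\]
By Lemma \ref{lemm:types}.(1), an admissible type of defect $\delta$ therefore contributes $O(q^{ne+md-\delta})$ points. Since $e$ and $\sum d_i$ are fixed, part (1) shows that there are $O((1+\delta)^n)$ such types. Now sum over $\delta$.
\end{proof}

\subsection{The cone $rd<ne$}

\begin{prop}\label{prop:freecone}
Suppose that $d\to\infty$ and $ne-rd\to\infty$.
\begin{enumerate}
\item There are at most $(\tau+o(1))q^{ne+md}$ admissible points of class $(e,d)$.
\item For fixed $A$, there are at least $(\tau-\eta(A)-o(1))q^{ne+md}$ points of $U$ of class $(e,d)$ with $d_n-d_1\leq A$.
\end{enumerate}
In particular $U$ has $(\tau+o(1))q^{ne+md}$ points of class $(e,d)$.
\end{prop}

\begin{proof}
Fix $A$. By Lemma \ref{lemm:sections}, the number of $y$ of degree $d$ is
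\[
\frac{q^{(n+1)(d+1)}}{(q-1)\zeta(n+1)}.
\]
By Lemma \ref{lemm:types}.(1), the proportion of them with $d_n-d_1>A$ is at most $\eta(A)$. For the remaining $y$ we have
\begin{equation}\label{eq:slope}
e-rd_n\geq\frac{ne-rd}{n}-rA\longrightarrow\infty .
\end{equation}
Applying Lemma \ref{lemm:sections} to \eqref{eq:adjunction}, the number of points above each such $y$ is eventually
\[
\frac{q^{n(e+1)-rd}}{(q-1)\zeta(n)}.
\]
By \eqref{eq:tau}, the product of the two counts is $\tau q^{ne+md}$.

(1) Since $s\leq rd/n$, we have $e-s\to\infty$, so case (II) of Lemma \ref{lemm:defect} eventually does not occur. The admissible points with $d_n-d_1>A$ then have $\delta>A$, and there are at most $\eta(A)q^{ne+md}$ of them. Let $A\to\infty$.

(2) It remains to show that, for $y$ with $d_n-d_1\leq A$, a proportion $o(1)$ of the homomorphisms $V_y\to\cF_e$ have rank less than $r$. Fix a place $v$. By \eqref{eq:slope} the group
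\[
H^1\big(V_y^\vee\otimes\cF_e(-v)\big)=\bigoplus_iH^1\big(\cO(e-rd_i-r\deg v)\big)
\]
eventually vanishes. The fiber at $v$ of a random homomorphism is then a uniformly distributed $r\times n$ matrix. It has rank less than $r$ with probability $O(q_v^{-1})$, and we may take $q_v$ arbitrarily large.
\end{proof}

\subsection{The cone $rd>ne$}

\begin{prop}\label{prop:nonfreecone}
If $n=r$, then $U$ has no point with $rd>ne$. If $n>r$, then as $e\to\infty$ and $rd-ne\to\infty$ the number of points of $U$ of class $(e,d)$ is $(\tau+o(1))q^{ne+md}$.
\end{prop}

\begin{proof}
When $n=r$, admissibility gives $rd\leq nrd_n\leq ne$. So we assume that $k=n-r$ is positive, and we fix $A\geq r$.

\textbf{Step 1: reduction to two blocks.}
An admissible type in case (I) of Lemma \ref{lemm:defect} satisfies $rd\leq ne+nrA$, so this case eventually does not occur. In case (II) we can write $V_y\cong W\oplus V'$, where $W$ has rank $r$ and degree $s$ with $0\leq e-s\leq A$, and $V'$ has rank $k$, degree $d-s$, and spread at most $A$. For every bundle $V'$ with these numerical properties, each summand $\cO(a)$ satisfies
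\[
ra-e\geq\frac{r(d-e)}{k}-rA-e=\frac{rd-ne}{k}-rA,
\]
which is eventually positive. Thus $\Hom(V',\cF_e)=0$. The points of $U$ above $y$ then correspond, up to $\bF_q^\times$, to the injections $W\to\cF_e$ with primitive image. Such an image has colength $b=e+1-r-s\leq A+1-r$.

Let $S_A$ be the number of points of $U$ of class $(e,d)$ with $V_y\cong W\oplus V'$, where $W$ is isomorphic to a rank $r$ subsheaf of $\cF_e$ of colength at most $A+1-r$, and $V'$ has spread at most $A$. We have shown that $S_A$ eventually includes every point of $U$ of this class with $\delta\leq A$. By Lemma \ref{lemm:defect} it omits at most $\eta(A)q^{ne+md}$ points.

\textbf{Step 2: evaluating $S_A$.}
The degrees of the summands of such a $W$ lie between $e/r-A-1$ and $e/r$, while those of $V'$ exceed $e/r$. So $W\oplus V'$ determines $W$ and $V'$ up to isomorphism, and Lemma \ref{lemm:types}.(2) applies to it. Moreover $\Hom(V',W)=0$ and $\dim\Hom(W,V')=rd-ns+rk$. Therefore
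\[
\nu(W\oplus V')\sim\frac{q^{(n+1)(d+n)-rd+ns-rk}}{|\Aut(W)|\,|\Aut(V')|}\prod_{j=2}^{n+1}\zeta(j)^{-1}.
\]
The number of injections $W\to\cF_e$ with primitive image, divided by $|\Aut(W)|$, is the number of primitive subsheaves isomorphic to $W$. Summing over $W$ and substituting $s=e+1-r-b$, we find
\[
\frac{S_A}{q^{ne+md}}=(1+o(1))\,\frac{q^{n^2+2n-nr-rk}}{q-1}\prod_{j=2}^{n+1}\zeta(j)^{-1}
\sum_{b=0}^{A+1-r}c_bq^{-nb}\sum_{V'}\frac1{|\Aut(V')|}.
\]

The inner sum is the part of \eqref{eq:mass} with spread at most $A$. It depends on $\deg V'$ only modulo $k$, so it converges to the full mass uniformly as $A\to\infty$. The sum over $b$ is evaluated by Lemma \ref{lemm:primitive}. Up to an error $\eta(A)+o(1)$, the right side is thus
\[
\frac{q^{n^2+2n+1-nr-rk-k^2}}{(q-1)^2}\cdot
\frac{\prod_{j=2}^{k}\zeta(j)\prod_{j=k+1}^{n-1}\zeta(j)}{\prod_{j=2}^{n+1}\zeta(j)}.
\]
Since $nr+rk+k^2=n^2$, this equals $\tau$. We conclude by letting $A\to\infty$.
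\end{proof}

\subsection{Summing over classes}

\begin{proof}[Proof of Theorem \ref{theo:count}]
Let $j$ be a large multiple of $\gcd(n,m)$. For the classes with $ne+md=j$, the integer $d$ runs through an arithmetic progression of fixed difference in the interval $[0,j/m]$. The inequality $rd\leq ne$ is equivalent to $d\leq j/(n+1)$. It therefore holds for a proportion $m/(n+1)+o(1)$ of these classes.

Fix a small $\gamma>0$. Call a class \emph{interior} if each of $e$, $d$, $|ne-rd|$ is at least $\gamma(ne+md)$. At level $j$, the classes which are not interior form a proportion $O(\gamma)+o(1)$. By Lemma \ref{lemm:defect}, they contribute at most $(O(\gamma)+o(1))M(h)$ admissible points of height at most $q^h$.

Propositions \ref{prop:freecone} and \ref{prop:nonfreecone} apply uniformly to the interior classes as $j\to\infty$. Summing over $j\leq h$ and then letting $\gamma\to0$ gives the asymptotic formula for $N(U,h)$. Here we use that $m/(n+1)=1/(r+1)$ when $n=r$.

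By Lemma \ref{lemm:free}.(2), each point counted by $N^\epsilon(h)$ is admissible and has $rd\leq ne$. Hence Proposition \ref{prop:freecone}.(1) gives
\[
\limsup_{h\to\infty}\frac{N^\epsilon(h)}{M(h)}\leq \frac m{n+1}.
\]
Conversely, fix $A$ and consider the points with $d_n-d_1\leq A$ in interior classes with $rd<ne$. By Lemma \ref{lemm:free}.(1) and \eqref{eq:slope}, those of sufficiently large height have freeness at least $\gamma/2$, which exceeds $\epsilon(h)$ for large $h$. By Proposition \ref{prop:freecone}.(2),
\[
\liminf_{h\to\infty}\frac{N^\epsilon(h)}{M(h)}\geq \frac m{n+1}-O(\gamma)-\eta(A).
\]
Let $A\to\infty$ and $\gamma\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:lower}]
By Lemma \ref{lemm:null}, the open set $X(K_v)\setminus D_v$ has measure $1$. It is an increasing union of compact open sets, so it contains a compact open $\Omega$ with $\mu_v(\Omega)>\theta$. Then $X(K)\cap \Omega\subset U$, and the inequality follows from Theorem \ref{theo:count}. For $\theta\geq1/(r+1)$ it contradicts \eqref{eq:MP}, whatever the set $Z$.
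\end{proof}

\begin{rema}
For other heights the shortfall is a power. Let $X=X_{r,r}$ and $L=\cO(a,1)$ with $a>r$. The exponent predicted by Batyrev and Manin, namely the least $\sigma$ for which $K_X+\sigma L$ is pseudoeffective, is $1$. The points of $U$ have $d\leq e$, which implies $re+d\leq\frac{r+1}{a+1}(ae+d)$. By Lemma \ref{lemm:defect}, the set $\Omega$ above contains only $O(B^{(r+1)/(a+1)}(\log B)^2)$ rational points of $L$-height at most $B$.
\end{rema}

\end{document}
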